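\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\T{\mathcal{T}}
\def\FS{\mathrm{FS}}
\def\FE{\mathrm{FE}}
\def\EXP{\mathrm{EXP}}

\begin{document}

\title{Hindman's Theorem and infinite monochromatic sum-product patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindman's Theorem provides, in every finite coloring, an infinite sequence whose finite
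sums are monochromatic. A theorem of M. Bowen and M. Sabok provides, in every finite
coloring of $\Q$, a monochromatic quadruple $x,y,x+y,xy$.
We prove a common extension of the two, valid in every infinite field.
There is an infinite sequence such that a single color contains all its finite sums,
all elements $y+xy$ where $x$ and $y$ are finite sums and $x$ precedes $y$,
and also the product $xy$ whenever $x$ begins at an odd index and $y$ at an even one.
The proof uses idempotent ultrafilters on the affine group, constructed by means of central sets.
The same construction gives a general criterion for a non-associative operation to satisfy
Hindman's Theorem. It contains the theorem of M. Di Nasso and M. Ragosta on exponential-like
operations, and answers their request for further examples: these include $(1+a)b$ on
infinite fields, and $b+\lfloor a^c\rfloor$ on $\N$ for non-integer $c>0$.
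\end{abstract}

\maketitle

\section*{Introduction}

By \emph{Hindman's Theorem} \cite{hi74}, whenever the natural numbers are finitely colored,
some color contains all finite sums of an infinite sequence.
The same is true of finite products, and a central theme of Arithmetic Ramsey Theory
is the extent to which the two operations can be handled at once.

For \emph{finite} configurations the answer is now known.
Arbitrarily large finite sets with monochromatic sums and products exist
in $\Q$, by the work of M. Bowen and M. Sabok \cite{bs} and of R. Alweiss \cite{al},
and a proof for $\N$ is given in the recent preprint \cite{oa}.
Much less is known about \emph{infinite} configurations.
The direct analogue of Hindman's Theorem for both operations is false in $\N$ \cite{hi84},
and so part of the problem is to find the right statement.

In this paper we prove an infinite sum-product theorem in every infinite field.
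It keeps the whole conclusion of Hindman's Theorem, and it adds to the same color
two kinds of products of finite sums from the same sequence:
the shifted products $(1+x)y$, for all pairs in increasing order of the indexes,
and the true products $xy$, subject to one more condition on the first indexes of $x$ and $y$.
As far as we know, no earlier result for arbitrary colorings puts an infinite set of finite sums
and such products of its elements in one color.

Our starting point is the paper \cite{dr} of M. Di Nasso and M. Ragosta,
who extended Hindman's Theorem to exponentiation and to the related ``exponential-like" operations.
They asked whether other non-associative operations have the same property,
and whether these can be characterized.
We show that their theorem is an instance of a general principle,
which turns a finite recurrence property into an infinite monochromatic pattern.
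This answers the first question. We also answer the second one, for the patterns considered in \cite{dr},
within two classes of operations on $\N$.

Section \ref{sec-context} reviews the earlier work, and Section \ref{sec-fields} states the Main Theorem.
Section \ref{sec-general} contains the general principle and examples.
The facts about ultrafilters that we need are collected in Section \ref{sec-ultra},
and both theorems are proved in Section \ref{sec-proof}.
Section \ref{sec-N} deals with the natural numbers, and Section \ref{sec-open} lists some questions.

\section{The context}\label{sec-context}

We write $E,F$ for nonempty finite subsets of $\N=\{1,2,\ldots\}$, and $E<F$ for $\max E<\min F$.
Given a sequence $(x_n)_{n\in\N}$, we put $x_F:=\sum_{n\in F}x_n$,
and denote by $\FS(x_n)_{n=1}^\infty$ the set of all $x_F$.
The two results that we combine are the following.

\begin{itemize}
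\item
\textbf{Hindman's Theorem} \cite{hi74}\textbf{.}
\emph{Every finite coloring of $\N$ admits an increasing sequence $(x_n)_{n\in\N}$
for which $\FS(x_n)_{n=1}^\infty$ is monochromatic.}

\smallskip
\item
\textbf{Bowen-Sabok's Theorem} \cite{bs}\textbf{.}
\emph{Every finite coloring of $\Q$ admits nonzero $x,y$ for which
$\{x,y,x+y,xy\}$ is monochromatic.}
\end{itemize}

The second was preceded by the theorem of V. Bergelson and J. Moreira \cite{bm}
on the pattern $\{x,x+y,xy\}$ in infinite fields, whose proof is based on the affine group.

Concerning infinite sequences, N. Hindman \cite{hi84} found a finite coloring of $\N$
in which no infinite set has all its pairwise sums and products monochromatic.
With M.-R. Ivan and I. Leader \cite{hil}, he later showed that in $\Q$ one cannot ask for all finite sums and products,
as long as the denominators involve only finitely many primes.
(For measurable colorings of the reals one can \cite{bhl}.)

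The positive results closest to ours are recent.
H. Zhang and Y. Zhuge \cite{zz} find infinite sets $B,B'\subseteq\N$ with
$(B+B')\cup(B\cdot B')$ monochromatic. Their pattern has no restriction on the order of the two elements,
but it includes neither $B$ and $B'$ nor sums of more than two terms.
C. Griffin \cite{gr} obtains all finite sums together with infinitely many products, possibly in different colors.
M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Ragosta and A. Vegnuti \cite{dlmrv}
extend Hindman's Theorem in $\N$ by the \emph{quotients} $x_F/x_E$ for $E<F$.
After a change of variables, this contains S. Goswami's theorem \cite{go} on the pattern $\{a,b,ab,a(b+1)\}$,
which had answered a question of J. Sahasrabudhe \cite{sa}.
Finally, E. Ackelsberg \cite{ac} shows that $\Q$ has more infinite patterns than $\N$:
the pattern $\{b_i,\,b_i^2+b_j\mid i<j\}$ is partition regular in the former and not in the latter.

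Our method borrows from several of these sources.
As in \cite{dr}, each term of the sequence is multiplied by a product of auxiliary
elements, chosen at the earlier steps inside central sets.
The substitution $(a,d)\mapsto(a,d/a)$ in Lemma \ref{affine} is the change of variables just mentioned.
An idempotent ultrafilter whose images under many maps all equal one minimal idempotent
is a familiar device from the theory of variable words \cite{bbh}; here, however, the maps are not homomorphisms.
Correcting the color of a product by a dilation is in the spirit of \cite{bs}.

\section{Sum-product patterns in fields}\label{sec-fields}

A polynomial is \emph{multilinear} if it has degree at most one in each variable.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be an infinite field, let $C\subseteq K$ be a finite set containing $0$ and $1$,
and let $\rho:\N\to\{1,\ldots,k\}$ be any function.
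For every finite coloring of $K$ there exist a 1-1 sequence $(x_n)_{n\in\N}$ of nonzero elements
and a color that contains all of the following:
\begin{enumerate}
\item[(a)]
the finite sums $x_F$;
\item[(b)]
the products $x_E\cdot x_F$, where $E<F$ and $\rho(\min E)<\rho(\min F)$;
\item[(c)]
the products $R(x_1,\ldots,x_m)\cdot x_F$, where $m<\min F$ and $R$ is a multilinear
polynomial with coefficients in $C$ and constant term $1$.
\end{enumerate}
\end{theorem}

There is no bound on the sizes of $E$ and $F$, nor on $m$, and the function $\rho$ plays no role in (a) and (c).
For instance, (c) includes $x_F+x_Ex_F$ for all $E<F$, and also
$$(1+x_1)(1+x_2)(x_3+x_7),\qquad (1+x_1+x_2x_3+x_1x_3x_4)\,x_5.$$

Take $\rho$ equal to $1$ on the odd numbers and to $2$ on the even numbers,
and put $u_n=x_{2n-1}$ and $v_n=x_{2n}$. Parts (a) and (b) then give:

\begin{corollary}\label{two}
For every finite coloring of an infinite field there exist 1-1 sequences $(u_n)_{n\in\N}$ and $(v_n)_{n\in\N}$
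such that the following set is monochromatic:
$$\{u_E,\ v_F,\ u_E+v_F\mid E,F\ \text{arbitrary}\,\}\ \cup\ \{u_E\cdot v_F\mid \max E\le\min F\}.$$
\end{corollary}

So both variables of the pattern $\{x,y,x+y,xy\}$ may range over infinite sets of finite sums.
Bowen-Sabok's Theorem is the case $E=F=\{1\}$, and it is not used in our proof.

\begin{remark}
Part (b) is limited to two factors, so Theorem \ref{main} does not contain
the longer products of the finite theorems in \cite{al,oa}.
The field cannot be replaced by $\N$, where (a) and (c) are already incompatible
(Proposition \ref{failsinN}).
\end{remark}

\section{Recurrent families and non-associative operations}\label{sec-general}

Parts (a) and (c) of the Main Theorem depend on little of the structure of a field.
We now isolate what they need.

\subsection{The General Theorem}
``Almost all" will mean ``all but finitely many".
Let $(S,+)$ be an infinite semigroup, not necessarily commutative,
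and let $(G,\cdot)$ be a commutative monoid that acts on $S$ by endomorphisms. Thus
$1x=x$, $(gg')x=g(g'x)$, and $g(x+y)=gx+gy$.
We call the action \emph{proper} if every map $x\mapsto gx$ is finite-to-one and if, for every finite $D\subseteq S$,
the set $\{x\mid s+x\in D\}$ is finite for almost all $s\in S$.

\begin{definition}
Let $\Phi$ be a family of maps $S\to G$ that contains the constant map $1$.
We say that $\Phi$ is \emph{admissible} if every $\varphi\in\Phi$ satisfies the following.
\begin{enumerate}
\item[(A1)]
For every $g\in G$, the map $\varphi\circ g:x\mapsto\varphi(gx)$ belongs to $\Phi$.
\item[(A2)]
For almost all $s\in S$ there is $\psi\in\Phi$ such that
$\varphi(s+x)=\varphi(s)\psi(x)$ for almost all $x\in S$.
\end{enumerate}
We say that $\Phi$ is \emph{recurrent} if for all finite sets $\Psi\subseteq\Phi$ and $D\subseteq S$,
and every finite coloring of $G$, there are $b\in G$ and $x\in S\setminus D$ such that
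$\{b\varphi(x)\mid\varphi\in\Psi\}$ is monochromatic.
\end{definition}

\begin{theorem}[General Theorem]\label{general}
Let the action of $G$ on $S$ be proper, and let $\Phi$ be admissible and recurrent.
To every finite sequence $\sigma$ in $S$, assign a finite set $\Phi_\sigma\subseteq\Phi$ containing $1$
and a finite set $D_\sigma\subseteq S$.
Then for every finite coloring of $S$ there exists a 1-1 sequence $(x_n)_{n\in\N}$,
with $x_n\notin D_{(x_1,\ldots,x_{n-1})}$ for all $n$, such that the elements
$$T_1\circ T_2\circ\cdots\circ T_{n-1}(x_n)\qquad(n\in\N)$$
all have the same color. Here each $T_i$ is any one of the maps
$$y\mapsto x_i+y,\qquad\qquad y\mapsto\varphi(x_i)y\quad\text{with }\varphi\in\Phi_{(x_1,\ldots,x_{i-1})}.$$
\end{theorem}

Since $T_i$ may be the identity, this pattern includes all finite sums.
To apply the theorem to non-associative operations, we extend the patterns of \cite{dr} to an arbitrary operation.

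\begin{definition}
Let $\star$ be a binary operation on a set $S$. Define inductively $\EXP_\star(a_1,\ldots,a_n)$
as the set consisting of $a_n$ and of all elements
$$t_1\star(t_2\star(\cdots(t_m\star a_n)\cdots)),$$
where $i_1<\ldots<i_m<n$ and $t_j\in\EXP_\star(a_1,\ldots,a_{i_j})$.
Let $\FE_\star(a_n)_{n=1}^\infty$ be the union of these sets.
The operation has the \emph{FE-property} if every finite coloring of $S$ admits a 1-1 sequence
for which $\FE_\star(a_n)_{n=1}^\infty$ is monochromatic.
\end{definition}

By induction on $m$, this set contains every bracketing of $a_{n_1}\star\cdots\star a_{n_m}$ for $n_1<\ldots<n_m$.
So the FE-property implies Hindman's Theorem for $\star$. It is stronger, because the terms $t_j$ may share variables.

\begin{corollary}\label{actions}
Let a commutative monoid $G$ act on an infinite set $S$ by finite-to-one maps, and let $\varphi:S\to G$.
If the family $\{1\}\cup\{\varphi\circ g\mid g\in G\}$ is recurrent,
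then $a\star b=\varphi(a)b$ has the FE-property.
\end{corollary}

\begin{proof}
Make $S$ a semigroup by setting $x+y:=x$. Then $G$ acts properly by endomorphisms,
(A1) is clear, and (A2) holds with $\psi=1$.
We have $\EXP_\star(x_1,\ldots,x_n)=G_nx_n$, where the finite sets $G_n\subseteq G$ are given by
$$G_1=\{1\},\qquad G_{n+1}=G_n\cdot\big(\{1\}\cup\{\varphi(gx_n)\mid g\in G_n\}\big).$$
Since $G_n$ depends only on $x_1,\ldots,x_{n-1}$, we may apply Theorem \ref{general} with
$\Phi_{(x_1,\ldots,x_{n-1})}=\{1\}\cup\{\varphi\circ g\mid g\in G_n\}$.
\end{proof}

\subsection{Examples}
We use the Hales-Jewett Theorem \cite{hj}. It states that, given a finite alphabet $Q$ and a number of colors,
for large $N$ every coloring of $Q^N$ has a monochromatic \emph{line}.
A line is the set of words obtained by fixing the letters outside a nonempty set $I$ of positions,
and putting one variable letter $\mu\in Q$ in all positions of $I$.

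Let $K$ be an infinite field. The group $G=K^\times$ acts properly on $S=(K,+)$ by multiplication.
For $\mu\in K$ put $\varphi_\mu(x):=1+\mu x$ if this is nonzero, and $\varphi_\mu(x):=1$ otherwise.

\begin{lemma}\label{affine}
The family $\{\varphi_\mu\mid\mu\in K\}$ is admissible and recurrent.
\end{lemma}

\begin{proof}
We have $\varphi_0=1$ and $\varphi_\mu\circ g=\varphi_{\mu g}$. Property (A2) follows from
$$1+\mu(s+x)=(1+\mu s)\Big(1+\frac{\mu}{1+\mu s}\,x\Big)\qquad(1+\mu s\ne0).$$

Let $Q,D\subseteq K$ be finite with $0\in Q$, fix a finite coloring of $K^\times$,
and take $N$ from the Hales-Jewett Theorem. Choose $t_0,\ldots,t_N\in K$ so that none of the linear forms
$$t_0+\sum_{i=1}^N\mu_it_i,\qquad\qquad
\sum_{i\in I}t_i-\delta\Big(t_0+\sum_{i\in\{1,\ldots,N\}\setminus I}\mu_it_i\Big)$$
vanishes, where $\mu_i\in Q$, $\delta\in D$ and $\emptyset\ne I\subseteq\{1,\ldots,N\}$.
This is possible because these are finitely many nonzero forms and $K$ is infinite.
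Give the word $(\mu_1,\ldots,\mu_N)$ the color of $t_0+\sum\mu_it_i$.
A monochromatic line yields a monochromatic set $\{a+\mu d\mid\mu\in Q\}\subseteq K^\times$,
with $a\ne0$ and $d/a\notin D$. Take $b=a$ and $x=d/a$; then $b\varphi_\mu(x)=a+\mu d$.
\end{proof}

\begin{example}\label{ex-field}
On every infinite field, the non-associative operation
$$a\star b=(1+a)\,b$$
has the FE-property, and $\FS(x_n)_{n=1}^\infty$ can be included in the same color.
Indeed, apply Theorem \ref{general} to $(K,+)$ and the family of Lemma \ref{affine}.
Take $\Phi_\sigma$ as in the proof of Corollary \ref{actions} with $\varphi=\varphi_1$,
and take $D_{(x_1,\ldots,x_{n-1})}=\{-1/g\mid g\in G_n\}$.
\end{example}

\begin{example}
Consider the setting of \cite{dr}, written additively.
Here $(S,+)$ is an infinite commutative semigroup in which every equation $s+x=s'$ or $nx=s$ has finitely many solutions,
and $\theta:(S,+)\to(\N,\cdot)$ is a homomorphism. The exponential-like operation is $a\star b=\theta(a)b$.

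The monoid $G=(\N,\cdot)$ acts properly on $S$, and the family of powers
$\{x\mapsto\theta(x)^j\mid j\ge0\}$ is admissible. It is also recurrent.
To see this, choose inductively $t_1,\ldots,t_N\in S$ with no finite sum in $D$,
and color $(j_1,\ldots,j_N)\in\{0,\ldots,J\}^N$ by the color of $\prod\theta(t_i)^{j_i}$.
A monochromatic line gives a monochromatic set $\{b\,\theta(x)^j\mid j\le J\}$ with $x=\sum_{i\in I}t_i$.
So Theorem \ref{general} contains the Main Theorem of \cite{dr}, with the finite sums in $S$ added to the pattern.
\end{example}

A third example, in which $G$ acts by translations, is given in Theorem \ref{hardy}.

\begin{remark}
When $K^\times$ acts on $(K,+)$, recurrence is also necessary for the conclusion of Theorem \ref{general}.
Indeed, with $\Phi_\sigma=\Psi\cup\{1\}$ and $D_\sigma=D\cup\{0\}$, the set
$\{\varphi(x_1)x_2\mid\varphi\in\Psi\}$ is monochromatic.
So, for admissible families on a field, the infinite statement is equivalent to a finite one in two variables.
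\end{remark}

\section{Background on ultrafilters and central sets}\label{sec-ultra}

Our reference for this section is \cite{hs}.

\subsection{Products of ultrafilters}
We write $f(\E)$ for the image of an ultrafilter $\E$ under a map $f$.
A property holds for \emph{$\E$-most} $h$ if the set of those $h$ that satisfy it belongs to $\E$.
If a semigroup $H$ acts on a set $S$, then for $\E\in\beta H$ and $\V\in\beta S$ the ultrafilter $\E\V\in\beta S$ is defined by
\begin{equation}\label{product}
B\in\E\V\quad\Longleftrightarrow\quad h^{-1}B\in\V\ \text{ for $\E$-most }h,
\end{equation}
where $h^{-1}B=\{y\mid hy\in B\}$. Equivalently, $\E\V=\lim_{h\to\E}\lim_{y\to\V}hy$.
The map $\E\mapsto\E\V$ is continuous. The action of $H$ on itself makes $\beta H$ a compact right topological semigroup,
and $(\E\E')\V=\E(\E'\V)$.

\subsection{Minimal ideals}
Every compact right topological semigroup $\Sigma$ has the following properties \cite[Chapters 1 and 2]{hs}.
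\begin{itemize}
\item
There is a minimal left ideal $\Lambda$. It is closed, and $\Lambda=\Sigma\,\E$ for every $\E\in\Lambda$.
\item
Every right ideal of $\Sigma$ contains an idempotent that belongs to $\Lambda$.
\item
If $\E,\E'\in\Lambda$ and $\E'$ is idempotent, then $\E\E'=\E$.
\end{itemize}

An idempotent of a minimal left ideal is called \emph{minimal}.
The members of the minimal idempotents of $\beta G$ are the \emph{central} subsets of $G$.
We need one property of these sets, whose proof is standard.

\begin{lemma}\label{central}
Let $\Phi$ be recurrent and let $B\subseteq G$ be central.
For all finite $\Psi\subseteq\Phi$ and $D\subseteq S$ there are $b\in G$ and $x\in S\setminus D$
such that $b\varphi(x)\in B$ for every $\varphi\in\Psi$.
\end{lemma}

\begin{proof}
Let $\U$ be a minimal idempotent containing $B$, and let $L=(\beta G)\,\U$.
For every $\W\in L$, the ultrafilter $\U$ belongs to $(\beta G)\W$, which is the closure of $G\W$.
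Hence the open sets $\{\W\mid B\in g\W\}$, for $g\in G$, cover $L$.
By compactness there is a finite $G_0\subseteq G$ such that for every $a\in G$
some $g\in G_0$ satisfies $B\in ga\,\U$. Color $a$ by one such $g$.

By recurrence there are $g\in G_0$, $a\in G$ and $x\notin D$ with $B\in ga\varphi(x)\,\U$ for all $\varphi\in\Psi$.
The sets $(ga\varphi(x))^{-1}B$ belong to $\U$, so they have a common element $u$. Take $b=gau$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

\subsection{A semigroup of ultrafilters}
Let $S$, $G$ and $\Phi$ be as in Theorem \ref{general}, and fix a minimal idempotent $\U\in\beta G$.
We regard $g\in G$ as the map $y\mapsto gy$, and a pair $h=(w,b)\in S\times G$ as the affine map $y\mapsto w+by$.
Accordingly, the disjoint union $H=G\sqcup(S\times G)$ is a semigroup acting on $S$,
whose operation extends that of $G$ by
$$(w,b)(w',b')=(w+bw',bb'),\qquad g(w,b)=(gw,gb),\qquad(w,b)g=(w,bg).$$
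Define $\tau:S\times G\to S$ and, for $\varphi\in\Phi$, $\kappa_\varphi:S\times G\to G$ by
$$\tau(w,b):=w,\qquad\kappa_\varphi(w,b):=b\,\varphi(w).$$
Our main object is the following subset of $\beta H$:
$$\Sigma:=\{\E\in\beta(S\times G)\mid\tau(\E)\text{ is non-principal, and }
\kappa_\varphi(\E)=\U\text{ for all }\varphi\in\Phi\}.$$

\begin{proposition}\label{Sigma}
$\Sigma$ is a nonempty closed subsemigroup of $\beta H$, and $\U\Sigma\subseteq\Sigma$.
\end{proposition}

\begin{proof}
An ultrafilter belongs to $\Sigma$ if and only if it contains all sets
$$\{(w,b)\mid w\notin D,\text{ and }b\varphi(w)\in B\text{ for all }\varphi\in\Psi\},$$
where $B\in\U$ and $D\subseteq S$, $\Psi\subseteq\Phi$ are finite.
By Lemma \ref{central} these sets have the finite intersection property. So $\Sigma$ is closed and nonempty.

Let $\E,\E'\in\Sigma$, and write $h=(w,b)$ and $h'=(w',b')$.
If $D$ is finite, then by properness, for almost all $w$ and every $b$,
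only finitely many $w'$ satisfy $w+bw'\in D$. Hence $\tau(\E\E')$ is non-principal.

Now let $\varphi\in\Phi$. Since $\tau(\E)$ is non-principal, for $\E$-most $h$
there is a map $\psi\in\Phi$ as in (A2) for $s=w$. Fix such an $h$.
The map $w'\mapsto bw'$ is finite-to-one, so for $\E'$-most $h'$ we have
$$\kappa_\varphi(hh')=bb'\varphi(w+bw')=b\varphi(w)\cdot b'\psi(bw')=\kappa_\varphi(h)\,\kappa_{\psi\circ b}(h').$$
The map $\psi\circ b$ depends on $h$. However, it belongs to $\Phi$ by (A1), so $\kappa_{\psi\circ b}(\E')=\U$ in any case.
Therefore
$$\kappa_\varphi(\E\E')=\lim_{h\to\E}\kappa_\varphi(h)\,\U=\U\U=\U,$$
and $\E\E'\in\Sigma$.

Finally, $\tau(gh)=g\tau(h)$ and $\kappa_\varphi(gh)=g\,\kappa_{\varphi\circ g}(h)$ for $g\in G$.
The first identity shows that $\tau(\U\E)$ is non-principal, and the second that $\kappa_\varphi(\U\E)=\U\U=\U$.
\end{proof}

Fix a minimal left ideal $\Lambda$ of $\Sigma$ and an element $\PP\in\U\Sigma$. Note that $\U\PP=\PP$.
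Call an idempotent $\E\in\Lambda$ \emph{good} if $\U\E=\E$.
Good idempotents exist, since the right ideal $\PP\Sigma$ contains an idempotent of $\Lambda$.

\begin{lemma}\label{good}
Let $\E,\E'$ be good idempotents, and put $\V=\tau(\E)$ and $\V'=\tau(\E')$.
Then $\U\V=\V$ and $\E\V'=\V$.
\end{lemma}

\begin{proof}
Since $\tau(gh)=g\tau(h)$ and $\tau(hh')=h\tau(h')$, we have
$\U\V=\tau(\U\E)$ and $\E\V'=\tau(\E\E')$. Now use $\U\E=\E=\E\E'$.
\end{proof}

\subsection{Proof of the General Theorem}
Let $\E$ be a good idempotent, let $\V=\tau(\E)$, and let $A$ be the color that belongs to $\V$.
We choose pairs $h_n=(w_n,b_n)$ inductively, and set
\begin{equation}\label{sequence}
M_1:=1,\qquad M_{n+1}:=M_nb_n,\qquad x_n:=M_nw_n.
\end{equation}
Let $\T_n$ be the finite set of the maps $T_1\circ\cdots\circ T_{n-1}$ allowed in the statement, with $\T_1=\{\mathrm{id}\}$.
The inductive hypothesis is that
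$$B_n:=\{y\in S\mid T(M_ny)\in A\text{ for all }T\in\T_n\}\in\V.$$
It holds for $n=1$, as $B_1=A$. Assume it for $n$, and let $\sigma=(x_1,\ldots,x_{n-1})$.
Each of the following holds for $\E$-most $h=(w,b)$.
\begin{itemize}
\item
$w\in B_n$ and $M_nw\notin D_\sigma\cup\{x_1,\ldots,x_{n-1}\}$,
because $\V=\tau(\E)$ is non-principal and contains $B_n$.
\item
$h^{-1}B_n\in\V$, by \eqref{product} and because $\E\V=\V$.
\item
$\kappa_{\varphi\circ M_n}(h)^{-1}B_n\in\V$ for all $\varphi\in\Phi_\sigma$,
because $\kappa_{\varphi\circ M_n}(\E)=\U$ and $\U\V=\V$.
\end{itemize}
Let $h_n$ satisfy all three. The first gives $T(x_n)\in A$ for every $T\in\T_n$. Moreover,
\begin{equation}\label{steps}
x_n+M_{n+1}y=M_n(h_ny),\qquad
\varphi(x_n)M_{n+1}y=M_n\,\kappa_{\varphi\circ M_n}(h_n)\,y.
\end{equation}
So $B_{n+1}$ is the intersection of the sets in the last two conditions, and it belongs to $\V$. \qed

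\subsection{Proof of the Main Theorem}
We now take $S=(K,+)$, $G=K^\times$ and the family of Lemma \ref{affine}, and we write $\kappa_\mu$ for $\kappa_{\varphi_\mu}$.
To handle true products we use $k$ good idempotents and one more map:
$$\pi:K\times K^\times\to K^\times,\qquad\pi(w,b):=wb.$$
(Put $\pi(0,b):=1$. This value is irrelevant, since $w\ne0$ for $\E$-most pairs when $\E\in\Sigma$.)
The key observation is that the image under $\pi$ of a product in $\Sigma$ depends only on the first factor.

\begin{lemma}\label{first}
For all $\E,\E'\in\Sigma$ we have $\pi(\E\E')=\pi(\E)\,\U$.
\end{lemma}

\begin{proof}
Fix $h=(w,b)$ with $w\ne0$. For $\E'$-most $h'=(w',b')$ we have $w+bw'\ne0$, and then
$$\pi(hh')=(w+bw')\,bb'=wb\cdot b'\Big(1+\frac bw\,w'\Big)=\pi(h)\,\kappa_{b/w}(h').$$
Let $h'\to\E'$, using $\kappa_{b/w}(\E')=\U$, and then let $h\to\E$.
\end{proof}

Let $\U^{(2)}$ be the image of $\U$ under the map $g\mapsto g^2$.

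\begin{proposition}\label{sorts}
For every finite coloring of $K$ and every $k$, there are a color $A$ and good idempotents $\E_1,\ldots,\E_k$
such that the ultrafilters $\V_s=\tau(\E_s)$ and $\W_s=\pi(\E_s)$ satisfy:
\begin{enumerate}
\item[(i)] $A\in\V_s$ for all $s$;
\item[(ii)] $A\in\W_s\V_t$ for all $s<t$;
\item[(iii)] $\U^{(2)}\W_s=\W_s$ for all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in K^\times$, let $\PP_\gamma$ be the image of $\PP$ under the map $(w,b)\mapsto(\gamma w,b)$.
Since $\kappa_\mu(\gamma w,b)=\kappa_{\mu\gamma}(w,b)$, we have $\PP_\gamma\in\Sigma$.
That map commutes with left multiplication by elements of $G$, so $\U\PP_\gamma=\PP_\gamma$.
Also, $\pi(\PP_\gamma)=\gamma\,\pi(\PP)$.

Choose an idempotent $\E^\gamma\in\PP_\gamma\Sigma\cap\Lambda$, and put $\V^\gamma:=\tau(\E^\gamma)$.
Then $\E^\gamma$ is good, and Lemma \ref{first} gives
$$\pi(\E^\gamma)=\gamma\W,\qquad\text{where }\W:=\pi(\PP)\,\U\text{ does not depend on }\gamma.$$
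Both $\W$ and $\U$ belong to the minimal left ideal $(\beta G)\,\U$ of $\beta G$,
so there is $\RR\in\beta G$ with $\RR\W=\U$.

Every $\V^\gamma$ contains exactly one color. Let $A$ be the color for which
$$\Gamma:=\{\gamma\in K^\times\mid A\in\V^\gamma\}\in\RR.$$
If $\delta\in\Gamma$, then by Lemma \ref{good} we have $A\in\V^\delta=\U\V^\delta=\RR(\W\V^\delta)$. This means that
$$\Gamma_\delta:=\{\gamma\in K^\times\mid A\in\gamma\W\V^\delta\}\in\RR.$$
We can therefore choose $\gamma_k,\gamma_{k-1},\ldots,\gamma_1$, in this order, with
$\gamma_s\in\Gamma\cap\bigcap_{t>s}\Gamma_{\gamma_t}$.
The idempotents $\E_s:=\E^{\gamma_s}$ satisfy (i) and (ii).

Finally, $\pi(gh)=g^2\pi(h)$ whenever $\tau(h)\ne0$.
Hence $\W_s=\pi(\U\E_s)=\U^{(2)}\W_s$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A$, $\E_s$, $\V_s$ and $\W_s$ from Proposition \ref{sorts}.
We again choose pairs $h_n=(w_n,b_n)$, and define $M_n$ and $x_n$ by \eqref{sequence}.

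Let $Q_n$ be the set of all quotients $R'(x_1,\ldots,x_{n-1})/R(x_1,\ldots,x_{n-1})$ with nonzero denominator,
where $R$ and $R'$ are multilinear with coefficients in $C$. It is finite and contains $0$.
For $1\le t\le k$ we define finite sets $\T_n^t$ of maps $K\to K$.
Put $\T_1^t=\{\mathrm{id}\}$, and let $\T_{n+1}^t$ consist of the following maps:
\begin{enumerate}
\item[(T1)] $y\mapsto T(x_n+y)$, for $T\in\T_n^{\rho(n)}$;
\item[(T2)] $y\mapsto T((1+\mu x_n)y)$, for $T\in\T_n^t$ and $\mu\in Q_n$;
\item[(T3)] $y\mapsto x_ny$, provided that $t>\rho(n)$.
\end{enumerate}
Taking $\mu=0$ shows that $\T_n^t\subseteq\T_{n+1}^t$. The inductive hypotheses are:
\begin{align*}
B_n^t&:=\{y\mid T(M_ny)\in A\text{ for all }T\in\T_n^t\}\in\V_t&&\text{for all }t,\\
Z_n&:=\{y\mid M_n^2\,y\in A\}\in\W_u\V_t&&\text{for all }u<t.
\end{align*}
For $n=1$ they are (i) and (ii) of Proposition \ref{sorts}.
Assume them for $n$, and let $s=\rho(n)$. Each of the following holds for $\E_s$-most $h=(w,b)$.
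\begin{enumerate}
\item
$w\in B_n^s$; moreover $M_nw\notin\{0,x_1,\ldots,x_{n-1}\}$, and $1+\mu M_nw\ne0$ for all $\mu\in Q_n$.
This is because $\V_s=\tau(\E_s)$ is non-principal and contains $B_n^s$.
\item
$h^{-1}B_n^s\in\V_t$ for all $t$, because $\E_s\V_t=\V_s$ by Lemma \ref{good}.
\item
$\kappa_{\mu M_n}(h)^{-1}B_n^t\in\V_t$ for all $t$ and all $\mu\in Q_n$,
because $\kappa_{\mu M_n}(\E_s)=\U$ and $\U\V_t=\V_t$.
\item
$\pi(h)^{-1}Z_n\in\V_t$ for all $t>s$, because $\pi(\E_s)=\W_s$ and $Z_n\in\W_s\V_t$.
\item
$b^{-2}Z_n\in\W_u\V_t$ for all $u<t$, because $\kappa_0(\E_s)=\U$ and $\U^{(2)}\W_u\V_t=\W_u\V_t$.
\end{enumerate}
Let $h_n$ satisfy all five. By the identities \eqref{steps} and by
$$x_nM_{n+1}\,y=M_n^2\,\pi(h_n)\,y,$$
the set $B_{n+1}^t$ is the intersection of the sets in (2), in (3) and, when $t>s$, in (4).
So it belongs to $\V_t$. Since $Z_{n+1}=b_n^{-2}Z_n$, condition (5) completes the induction.

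By (1), the $x_n$ are distinct and nonzero, we have $1+\mu x_n\ne0$ for $\mu\in Q_n$,
and $T(x_n)\in A$ for all $T\in\T_n^{\rho(n)}$. We claim that
\begin{equation}\label{sums}
T(x_F)\in A\qquad\text{whenever }j=\min F\text{ and }T\in\T_j^{\rho(j)}.
\end{equation}
We have just seen this for $|F|=1$. Otherwise let $F'=F\setminus\{j\}$ and $j'=\min F'$.
By (T1), the map $y\mapsto T(x_j+y)$ belongs to $\T_{j+1}^t$ for every $t$, and hence to $\T_{j'}^{\rho(j')}$.
The claim follows by induction on $|F|$.

\smallskip
(a) Take $T=\mathrm{id}$ in \eqref{sums}.

\smallskip
(b) Let $E=\{i_1<\ldots<i_p\}$ and $t=\rho(\min F)>\rho(i_1)$, and put $e_l=x_{i_1}+\ldots+x_{i_l}$.
We show by induction on $l$ that $e_l\ne0$ and that multiplication by $e_l$ belongs to $\T_{i_l+1}^t$.
For $l=1$ this is (T3). For the inductive step, apply (T2) to
$$e_{l+1}=e_l\,(1+\mu x_{i_{l+1}}),\qquad\text{where }\mu=1/e_l\in Q_{i_{l+1}}.$$
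So multiplication by $x_E=e_p$ belongs to $\T_{\min F}^t$, and \eqref{sums} gives $x_Ex_F\in A$.

\smallskip
(c) For $0\le l\le m$ put $r_l=R(x_1,\ldots,x_l,0,\ldots,0)$, so that $r_0=1$.
For $l\ge1$ we have $r_l=r_{l-1}+x_l\,R'(x_1,\ldots,x_{l-1})$, where $R'$ is multilinear with coefficients in $C$.
If $r_{l-1}\ne0$, it follows that $r_l=r_{l-1}(1+\mu x_l)$ with $\mu\in Q_l$, and so $r_l\ne0$.
By induction and (T2), multiplication by $r_m$ belongs to $\T_{m+1}^t$ for every $t$.
Now \eqref{sums} gives $r_mx_F\in A$.
\end{proof}

\section{Operations on the natural numbers}\label{sec-N}

We now determine which operations have the FE-property in two classes of operations on $\N$.
Let $\|\alpha\|$ be the distance from the real number $\alpha$ to the nearest integer. We use the following observation.
\begin{itemize}
\item[$(\dagger)$]
If $\|\sum_{j\in F}\alpha_j\|\le1/10$ for all finite $F\subseteq\N$, then $\|\alpha_j\|\to0$.
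\end{itemize}
Indeed, a limit point $\alpha$ of the sequence modulo $1$ satisfies $\|m\alpha\|\le1/10$ for every $m$,
and so $\|\alpha\|=0$.

\begin{lemma}\label{small}
Let $\star$ be an operation on $\N$ with the FE-property, and let $\ell,\eta:\N\to\mathbb{R}$.
Suppose that for almost all $a$ we have $a\star y\to\infty$ and $\ell(a\star y)-\ell(y)\to\eta(a)$ as $y\to\infty$.
Then there is an increasing sequence $(a_n)_{n\in\N}$ such that
$$\max\{\|\eta(t)\|\mid t\in\EXP_\star(a_1,\ldots,a_n)\}\longrightarrow0.$$
\end{lemma}

\begin{proof}
Give each exceptional $a$ a color of its own. Color every other $y$ according to which of ten equal arcs
contains $\ell(y)$ modulo $1$. Take a 1-1 sequence with $\FE_\star(a_n)_{n=1}^\infty$ monochromatic.
This set contains no exceptional element, and by passing to a subsequence we may assume that $(a_n)$ is increasing.

Let $t_j\in\EXP_\star(a_1,\ldots,a_j)$ attain the maximum.
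Given $j_1<\ldots<j_m$, compare the values of $\ell$ at $a_n$ and at
$t_{j_1}\star(\cdots(t_{j_m}\star a_n)\cdots)$, and let $n\to\infty$.
We get $\|\eta(t_{j_1})+\ldots+\eta(t_{j_m})\|\le1/10$, so $(\dagger)$ applies.
\end{proof}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation.
We assume that our Hardy fields contain the polynomials.
The following is due to V. Bergelson, J. Moreira and F. Richter \cite[\S1]{bmr}.

\begin{itemize}
\item
\emph{Let $f$ belong to a Hardy field, and suppose that $f^{(l)}\to\infty$ and $f^{(l+1)}\to0$ for some $l\ge0$.
Let $B\subseteq\N$ have positive upper Banach density, and let $m\in\N$.
Then for infinitely many $x\in\N$ there is $b$ such that}
$$b,\ b+\lfloor f(x)\rfloor,\ b+\lfloor f(x+1)\rfloor,\ \ldots,\ b+\lfloor f(x+m)\rfloor\in B.$$
\end{itemize}

\begin{theorem}\label{hardy}
Let $f:[1,\infty)\to\mathbb{R}$ belong to a Hardy field, be non-negative on $\N$, tend to infinity,
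and have at most polynomial growth. The operation
$$a\star b=b+\lfloor f(a)\rfloor$$
on $\N$ has the FE-property if and only if there is no $k\in\N$ such that $f(x)/x^k$ has a finite nonzero limit.
In particular, for $c>0$, the operation $b+\lfloor a^c\rfloor$ has the FE-property exactly when $c$ is not an integer.
\end{theorem}

\begin{proof}
Let $k\ge1$ be least such that $f(x)/x^k$ is bounded for large $x$, and let $\lambda\ge0$ be its limit.
By L'H\^opital's rule, $f^{(k)}\to k!\,\lambda$.

If $\lambda=0$, the same rule and the minimality of $k$ give $f^{(k-1)}\to\infty$.
Let $G=(\N\cup\{0\},+)$ act on $\N$ by translations, and let $\varphi=\lfloor f\rfloor$.
In a finite coloring some color has positive upper Banach density,
so the result just quoted provides the recurrence required by Corollary \ref{actions}.

Now let $\lambda>0$, and suppose that $\star$ has the FE-property.
Apply Lemma \ref{small} with $\ell(y)=\sqrt2\,y$ and $\eta(a)=\sqrt2\,\lfloor f(a)\rfloor$.
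Choose $i_1<\ldots<i_k$ so that the numbers $d_j=\lfloor f(a_{i_j})\rfloor$ satisfy $k!\,\lambda\,d_1\cdots d_k>2^k+1$.
For $n>i_k$ and $J\subseteq\{1,\ldots,k\}$, the number $a_n+\sum_{j\in J}d_j$ belongs to $\EXP_\star(a_1,\ldots,a_n)$.
So the integers
$$\Delta_n:=\sum_{J\subseteq\{1,\ldots,k\}}(-1)^{k-|J|}\Big\lfloor f\Big(a_n+\sum_{j\in J}d_j\Big)\Big\rfloor$$
satisfy $\|\sqrt2\,\Delta_n\|\to0$.
The same sum without the integer parts tends to $k!\,\lambda\,d_1\cdots d_k$, by the mean value theorem.
Hence $\Delta_n$ is bounded and eventually nonzero, a contradiction.
\end{proof}

In contrast with Example \ref{ex-field}, on $\N$ there are no non-trivial polynomial examples.

\begin{theorem}\label{polyN}
An operation on $\N$ given by a polynomial with rational coefficients has the FE-property
if and only if it is one of the projections $a\star b=a$ and $a\star b=b$.
\end{theorem}

\begin{proof}
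The projections clearly have the property. Conversely, suppose that $\star$ has it, and let $e$ be its degree in $b$.

If $e=0$, write $a\star b=q(a)$. A graph with at most one edge leaving each vertex is $3$-colorable,
so we can color $\N$ in such a way that $a$ and $q(a)$ have different colors whenever $q(a)\ne a$.
The FE-property then gives infinitely many fixed points of $q$. So $q$ is the identity.

If $e\ge2$, Lemma \ref{small} applies with $\ell(y)=\log\log(y+2)/(2\log e)$ and $\eta=1/2$, which is absurd.

So let $a\star b=p(a)b+q(a)$ with $p\ne0$. Then $p(a)>0$ for almost all $a$.
Apply Lemma \ref{small} with $\ell=\log$ and $\eta=\log p$, and let $d=\deg p$. For every large $i$,
$$\eta(a_i\star a_n)-\eta(a_n)\longrightarrow d\log p(a_i)\qquad(n\to\infty).$$
Hence $d\log p(a_i)$ is an integer. The only positive rational whose logarithm is an integer is $1$.
If $d\ge1$, we would get $p(a_i)=1$ for all large $i$, which is impossible.
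So $p$ is constant; the lemma gives $\|\log p\|=0$, and thus $p=1$.

Now $q$ takes non-negative integer values on $\N$, and it is constant by Theorem \ref{hardy}.
Lemma \ref{small} with $\ell(y)=\sqrt2\,y$ shows that $q=0$.
\end{proof}

The last coloring compares the size of a number with its divisibility by $2$, in the manner of \cite{hi84}.

\begin{proposition}\label{failsinN}
There is a finite coloring of $\N$ for which no sequence in $\N$ has
all the elements in {\rm(a)} and {\rm(c)} of Theorem \ref{main}, with $C=\{0,1\}$, in one color.
\end{proposition}

\begin{proof}
Let $v$ be the $2$-adic valuation, and put $\nu(y)=v(y)\,\|\log y\|$.
Color $y$ according to which of ten equal arcs contains $\log y$ modulo $1$, and according to whether $\nu(y)<1$.

Suppose that $(x_n)$ is a sequence as in the statement.
Replacing its terms by sums over suitable blocks $F_1<F_2<\ldots$, we may assume that $v(x_n)\to\infty$.
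For $n>\max E$, the numbers $x_n$ and $x_n\prod_{i\in E}(1+x_i)$ have the same color.
So $\|\log(1+x_i)\|\to0$ by $(\dagger)$, and hence $\|\log x_n\|\to0$.
It follows that $\nu(x_1+x_n)\to0$. On the other hand $\nu((1+x_1)x_n)\to\infty$, because $\|\log(1+x_1)\|>0$.
So these two numbers have different colors for large $n$, a contradiction.
\end{proof}

\section{Open questions}\label{sec-open}

The following problems are not settled by our methods.

\smallskip
\begin{enumerate}
\item
Can part (b) of the Main Theorem be extended to all products $x_{F_1}\cdots x_{F_m}$,
where $F_1<\ldots<F_m$ and $\rho(\min F_1)<\ldots<\rho(\min F_m)$?
This would contain the theorem of \cite{al}.
Our proof would need an analogue of Lemma \ref{first} for the maps $(w,b)\mapsto wb^d$ with $d\ge2$.

\smallskip
\item
Does Corollary \ref{two} hold in $\N$? Proposition \ref{failsinN} does not rule this out.

\smallskip
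\item
For which polynomials $P\in\Q[x]$ with $P(0)=1$ does the operation $a\star b=P(a)\,b$ have the FE-property on $\Q$?
By Corollary \ref{actions}, the point is to decide when the finite patterns
$\{b,\,P(\mu_1x)b,\,\ldots,\,P(\mu_mx)b\}$ are partition regular.
\end{enumerate}

\end{document}
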